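\documentclass[journal,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{construction}{Construction}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\FB}{\mathit{FB}}
\newcommand{\FP}{\mathit{FP}}
\newcommand{\bv}[1]{\boldsymbol{#1}}

\begin{document}

\title{Asymptotically Optimal Functional Batch Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A distributed storage system can answer several users at once if their requests are directed to disjoint sets of servers. In a functional $k$-batch code, $n$ servers store linear combinations of $s$ information symbols, and any $k$ linear combinations of these symbols can be recovered from $k$ disjoint sets of servers.

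In this paper, we determine the asymptotic minimum length of these codes, which was left open by Zhang et al. First, we show that for every fixed $k$ and $q$ the minimum length over $\F_q$ is $ks/\log_q(1+k(q-1))+O(\log s)$. In the binary case this is $ks/\log_2(k+1)+O(\log s)$. The proof adapts a coset-covering argument for phase-change memories to the simultaneous covering of $k$ vectors by one linear code. Then, we show that the leading term stays the same for all $k=2^{o(s)}$, and we find it for almost every exponential growth rate of $k$. Finally, we use the covering argument to shorten the known functional PIR codes, in which the $k$ requests are equal.
\end{abstract}

\section{Introduction}\label{sec:intro}
Batch codes are a tool for balancing the load in distributed storage~\cite{IKOS04}. The data is encoded across many servers so that several requests can be answered while no server is read twice. Often a user needs a linear combination of the data rather than a single symbol. A \emph{functional $k$-batch code} meets this need. Its $n$ servers store linear combinations of $s$ symbols from $\F_q$, and any $k$ requested combinations can be computed from $k$ disjoint sets of servers. If this is guaranteed only for $k$ equal requests, the code is a \emph{functional $k$-PIR code}. The minimum lengths of the two kinds of codes are denoted by $\FB_q(s,k)$ and $\FP_q(s,k)$.

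The same problem arises in flash memories. A random input/output (RIO) code~\cite{SA13} stores $k$ pages in cells with $k+1$ levels so that each page can be read with one threshold. If the pages are encoded one after another, such a code is a write-once memory (WOM) code. In a \emph{parallel} RIO code~\cite{YM16} the encoder sees all of the pages together. Linear parallel RIO codes are equivalent to functional batch codes~\cite{ZEY20}.

Zhang et al.~\cite{ZEY20} introduced functional batch and PIR codes and studied their lengths. For binary batch codes and fixed $k$, they proved that
\begin{equation}\label{eq:known}
\frac{k}{\log_2(k+1)}\leq\lim_{s\to\infty}\frac{\FB_2(s,k)}{s}\leq\frac{1}{h(c_k)},
\end{equation}
where $h$ is the binary entropy function, $c_1=1/2$, and $c_{j+1}\in(0,1/2)$ solves $h(z)=(1-z)h(c_j)$. The upper bound serves the requests one at a time, like the writes of a WOM code. The two sides do not meet; for $k=2$ they are $1.262$ and $1.294$. Later work addressed the conjecture $\FB_2(s,2^{s-1})=2^s-1$~\cite{YY22}, arbitrary fields~\cite{KRS25}, and small recovery sets~\cite{OHRS26}. To our knowledge, the limit in~\eqref{eq:known} was not known for any $k\geq2$.

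Qin et al.~\cite[Appendix~B]{QYS12} met a related difficulty in phase-change memories, where every message has to be reachable from every state by an update in a prescribed set $\cS$. They used the cosets of a linear code $\cC$ with $\cC+\cS=\F_2^n$. Following Cohen~\cite{Cohen83} and others, they built $\cC$ one generator at a time, each generator squaring the uncovered fraction of the space. This is the idea on which our results rest.

Two other works are close to our proof. Li et al.~\cite{LSW26} found the optimal rate for the generalized covering radius of~\cite{EFS21} by taking a random code and then squaring its uncovered fraction in a space of matrices. We follow the same plan. Their constraint bounds the union of $k$ supports and is preserved by invertible linear combinations of the $k$ vectors. Disjointness of supports is not preserved, so we have to control every linear image of the constraint. The entropy ratio that does this is the one with which Mosheiff et al.~\cite{MRRSW20} described the local structure of random linear codes.

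In this paper, we prove that the lower bound in~\eqref{eq:known} is the true limit for every $k$, and we obtain the limit over every finite field. Section~\ref{sec:prelim} sets up the problem in matrix form. Section~\ref{sec:lower} contains the counting bounds. Section~\ref{sec:upper} contains the constructions. We first attain the counting bound for fixed $k$ within $O(\log s)$ servers, and we find the optimal rate when the recovery sets are limited to a given fraction of the servers. Next, we let $k$ grow with $s$. Finally, we improve the upper bounds of~\cite{ZEY20} for functional PIR codes. The entropy estimate and the covering theorem behind these results are proved in the appendices.

\section{Preliminaries}\label{sec:prelim}
Throughout, $q$ is a prime power, $[n]=\{1,\ldots,n\}$, and $\log$ has base $2$. Entropy in base $q$ is denoted by $H_q$. The \emph{redundancy} of a linear code $\cC\subseteq\F_q^n$ is $n-\dim\cC$. A storage code is described by a matrix $G\in\F_q^{s\times n}$ whose $i$-th column lists the coefficients of the combination held by server $i$.

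\begin{definition}
A matrix $G\in\F_q^{s\times n}$ is a \textbf{functional $k$-batch code} of dimension $s$ and length $n$ if for all $\bv v_1,\ldots,\bv v_k\in\F_q^s$ there are $\bv y_1,\ldots,\bv y_k\in\F_q^n$ with pairwise disjoint supports such that $G\bv y_j=\bv v_j$ for all $j\in[k]$. These supports are the \emph{recovery sets}. The matrix is a \textbf{functional $k$-PIR code} if the condition holds whenever $\bv v_1=\cdots=\bv v_k$.
\end{definition}

A zero request is served by the empty set, so allowing it does not change the definition. Let $\Lambda$ be the set of row vectors in $\F_q^k$ of Hamming weight at most one, and let
\[
K=|\Lambda|=1+k(q-1).
\]
We write $\Lambda^n$ for the set of $n\times k$ matrices with all rows in $\Lambda$. These are exactly the matrices whose columns have disjoint supports. Hence, $G$ is a functional $k$-batch code if and only if
\begin{equation}\label{eq:matrix}
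\{GY:Y\in\Lambda^n\}=\F_q^{s\times k}.
\end{equation}

Deleting rows of $G$ preserves both properties, and so does placing two codes on the diagonal of a block matrix. Thus $\FB_q(s,k)$ and $\FP_q(s,k)$ are nondecreasing and subadditive in $s$, and the limits
\[
b_q(k)=\lim_{s\to\infty}\frac{\FB_q(s,k)}{s},\quad
p_q(k)=\lim_{s\to\infty}\frac{\FP_q(s,k)}{s}
\]
exist. Clearly, $p_q(k)\leq b_q(k)$. Our main goal is to find $b_q(k)$ for all $q$ and $k$.

\section{Lower Bound on the Length}\label{sec:lower}
The bounds in this section come from counting the ways in which servers can be assigned to requests. The binary case of~\eqref{eq:count} is the lower bound in~\eqref{eq:known}. Let
\[
h_K(x)=x\log_K(K-1)-x\log_Kx-(1-x)\log_K(1-x).
\]

\begin{theorem}\label{th:count}
Every functional $k$-batch code satisfies
\begin{equation}\label{eq:count}
n\geq\frac{ks}{\log_qK}.
\end{equation}
If all requests can be served by recovery sets of size at most $\rho n$, where $0<\rho\leq(q-1)/K$, then
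\begin{equation}\label{eq:countrho}
\frac sn\leq\frac{\log_qK}{k}\,h_K(k\rho).
\end{equation}
\end{theorem}
\begin{proof}
By~\eqref{eq:matrix}, $q^{sk}\leq K^n$. Under the size restriction, only matrices with at most $k\rho n$ nonzero rows are used. They form a Hamming ball over an alphabet of size $K$. Since $k\rho\leq1-1/K$, this ball has at most $K^{nh_K(k\rho)}$ elements.
\end{proof}

When $k$ is exponential in $s$, equal requests give a better bound.

\begin{theorem}\label{th:equal}
For every integer $w\geq1$, every functional $k$-PIR code satisfies
\[
n\geq(w+1)\left(k-\frac{(qn)^w}{q^s-1}\right).
\]
\end{theorem}
\begin{proof}
At most $(qn)^w$ vectors in $\F_q^n$ have weight $w$ or less. So some $\bv v\neq\bv0$ is the image under $G$ of at most $(qn)^w/(q^s-1)$ of them. The $k$ vectors that serve $\bv v$ are distinct and have disjoint supports. All but $(qn)^w/(q^s-1)$ of them have weight at least $w+1$.
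\end{proof}

\begin{remark}\label{rem:pirlower}
One of $k$ disjoint recovery sets has size at most $n/k$. For a binary functional $k$-PIR code with $k\geq2$, this gives $2^s\leq2^{nh(1/k)}$. Hence $p_2(k)\geq1/h(1/k)$, as shown in~\cite{ZEY20}.
\end{remark}

\section{Upper Bound on the Length}\label{sec:upper}
Storing $k$ copies of each information symbol gives a functional $k$-batch code of length $ks$. We now improve on this trivial code in three settings: fixed $k$, growing $k$, and equal requests.

\subsection{Improvement for a Fixed Batch Size}
We view the server matrix as a parity-check matrix, so that a request specifies $k$ cosets of one linear code. The task is to choose representatives of these cosets with disjoint supports. The next definition extends the good sets of~\cite{QYS12} from vectors to matrices.

\begin{definition}
For a linear code $\cC\subseteq\F_q^n$, let $\cC^k$ be the set of $n\times k$ matrices with all columns in $\cC$. Given a nonempty set $\cT\subseteq\F_q^{n\times k}$, the code $\cC$ is \textbf{$\cT$-good} if $\cC^k+\cT=\F_q^{n\times k}$.
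\end{definition}

\begin{construction}\label{con:coset}
Let $\cT\subseteq\Lambda^n$, and let $\cC$ be a $\cT$-good code of redundancy $s$. The storage code is an $s\times n$ parity-check matrix $G$ of $\cC$. A request $V\in\F_q^{s\times k}$ is served as follows.
\begin{enumerate}
\item Choose any $X\in\F_q^{n\times k}$ with $GX=V$.
\item Write $X=B+Y$ with $B\in\cC^k$ and $Y\in\cT$.
\item Serve the $j$-th request with the $j$-th column of $Y$.
\end{enumerate}
\end{construction}

Since $GB=0$, we have $GY=V$. Therefore, $G$ is a functional $k$-batch code.

\begin{example}
Let $q=k=2$, $\cT=\Lambda^3$, $\cC=\{000,111\}$, and
\[
G=\begin{pmatrix}1&0&1\\0&1&1\end{pmatrix}.
\]
Suppose both users request $(1,0)^T$. We may take both columns of $X$ to be $100$. Adding the codeword $111$ to the second column gives $011$, so the recovery sets are $\{1\}$ and $\{2,3\}$.
\end{example}

It remains to find good codes of large redundancy. We do so for every set $\cT$ of the following form.

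\begin{definition}
A \textbf{type class} is the set of all row permutations of one matrix in $\F_q^{n\times k}$. Its \emph{type} $P$ is the distribution of a uniformly chosen row $\bv y$ of that matrix. We define
\[
\gamma(P)=\min_{1\leq j\leq k}\ \min_{\Phi}\ \frac{H_q(\bv y\Phi)}{j},
\]
where $\Phi$ ranges over the $k\times j$ matrices of rank $j$ over $\F_q$.
\end{definition}

\begin{theorem}\label{th:cover}
Let $\cT\subseteq\F_q^{n\times k}$ be a type class whose type $P$ has support size $m$. The largest redundancy $s$ of a $\cT$-good code satisfies
\[
n\gamma(P)-\Delta\leq s\leq n\gamma(P),
\]
where $\Delta=m\log_q(n+1)+k\lceil\log(nk\log q)\rceil+k+3$.
\end{theorem}
\begin{proof}
The proof is given in Appendix~\ref{app:cover}.
\end{proof}

In general, a matrix $\Phi$ of small rank can force $\gamma(P)$ below the value $H_q(P)/k$ suggested by counting. This does not happen for the types that we need.

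\begin{lemma}\label{lem:entropy}
Let $P$ assign probability $\theta$ to each nonzero element of $\Lambda$ and probability $\theta_0=1-(K-1)\theta\geq\theta$ to zero. Then $\gamma(P)=H_q(P)/k$.
\end{lemma}
\begin{proof}
The proof is given in Appendix~\ref{app:entropy}.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{th:main}
For every prime power $q$ and every $k\geq1$,
\[
0\leq\FB_q(s,k)-\frac{ks}{\log_q(1+k(q-1))}\leq O(\log s)
\]
as $s\to\infty$, where the implied constant depends only on $q$ and $k$. In particular,
\[
b_2(k)=\frac{k}{\log(k+1)}.
\]
\end{theorem}
\begin{proof}
The left inequality is~\eqref{eq:count}. Let $n$ be a multiple of $K$, and let $\cT\subseteq\Lambda^n$ consist of the matrices in which each element of $\Lambda$ occurs as a row exactly $n/K$ times. By Lemma~\ref{lem:entropy}, the type of $\cT$ has $\gamma=(\log_qK)/k$. By Theorem~\ref{th:cover} and Construction~\ref{con:coset}, there is a functional $k$-batch code of length $n$ and dimension at least $n\gamma-O(\log n)$. This dimension is at least $s$ for some multiple $n$ of $K$ with $n\leq s/\gamma+O(\log s)$. Deleting the surplus rows completes the proof.
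\end{proof}

The table below compares $b_2(k)$ with the previous upper bound in~\eqref{eq:known}.

\begin{center}
\begin{tabular}{|c||c|c|c|c|c|}
\hline
$k$ & 2 & 3 & 4 & 5 & 6\\ \hline
$1/h(c_k)$ & 1.294 & 1.549 & 1.783 & 2.003 & 2.212\\ \hline
$b_2(k)$ & 1.262 & 1.500 & 1.723 & 1.934 & 2.137\\ \hline
\end{tabular}
\end{center}

Changing the type gives the exact tradeoff between the rate and the size of the recovery sets.

\begin{corollary}
Fix $q$, $k$, and $0<\rho\leq(q-1)/K$. As $n\to\infty$, the largest rate $s/n$ of a functional $k$-batch code with recovery sets of size at most $\rho n$ tends to $\frac{\log_qK}{k}h_K(k\rho)$.
\end{corollary}
\begin{proof}
The converse is~\eqref{eq:countrho}. Let each nonzero element of $\Lambda$ occur as a row exactly $a=\lfloor\rho n/(q-1)\rfloor$ times, and let the other rows be zero. Each column then has weight $(q-1)a\leq\rho n$. Since $a\leq n/K$, Lemma~\ref{lem:entropy} applies and gives
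\[
\gamma(P)=\frac{\log_qK}{k}\,h_K\!\left(\frac{(K-1)a}{n}\right).
\]
As $(K-1)a/n\to k\rho$, the claim follows from Theorem~\ref{th:cover} and Construction~\ref{con:coset}.
\end{proof}

\begin{remark}
Theorem~\ref{th:main} yields parallel RIO codes with equal page sizes, one linear decoder for all pages, and sum-rate tending to the maximum possible value $\log(k+1)$. Given pages $\bv m_1,\ldots,\bv m_k\in\F_2^s$, put $\bv m_{k+1}=\bv0$ and serve the requests $\bv m_j+\bv m_{j+1}$. Program the cells of the $j$-th recovery set to level $j$ and all other cells to level $0$. The indicator vector of the cells at level $j$ or higher is mapped by $G$ to $\bv m_j$.
\end{remark}

\begin{remark}
The proof of Theorem~\ref{th:cover} is probabilistic. However, for any $\epsilon>0$, one code of constant size can be found by search and repeated along the diagonal. For large $s$, the result has length at most $(1+\epsilon)b_q(k)s$, and its recovery sets are found by table look-up.
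\end{remark}

\subsection{Improvement for a Growing Batch Size}
When $k$ is large, a simpler method is accurate to first order. We take the columns of the array construction for functional PIR codes in~\cite{ZEY20}, repeat them, and spread the load by random shifts.

\begin{construction}\label{con:array}
Let $r,t,M$ be positive integers and let $E=\F_q^r$. The code has dimension $rt$, and its columns lie in $E^t$. For each $\bv x\in E$ it contains
\begin{itemize}
\item for each $a\in[t]$, $M$ copies of the column that has $\bv x$ in block $a$ and zero elsewhere;
\item $M$ copies of the column $(\bv x,\ldots,\bv x)$.
\end{itemize}
A request $(\bv v_1,\ldots,\bv v_t)\in E^t$ is served with a shift $\bv z\in E$. We add the columns having $\bv v_a+\bv z$ in block $a$, for $a\in[t]$, and subtract the column $(\bv z,\ldots,\bv z)$.
\end{construction}

\begin{lemma}\label{lem:array}
Let $k$ be sufficiently large in terms of $q$, and let $r$ be the largest integer with $q^r\leq k/(\ln k)^4$. For every $s$, with $\tau=\lceil s/r\rceil$,
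\[
\FB_q(s,k)\leq\left(1+\frac{2}{\ln k}\right)k\left(\tau+\left\lceil\frac{\tau}{k}\right\rceil\right).
\]
\end{lemma}
\begin{proof}
Let $t\leq k$, $\mu=kq^{-r}$, $\epsilon=1/\ln k$, and $M=\lceil(1+\epsilon)\mu\rceil$. Fix $k$ requests and choose their shifts independently and uniformly. Construction~\ref{con:array} has $(t+1)q^r$ groups of $M$ copies. The number of requests that use a given group is binomial with mean $\mu\geq(\ln k)^4$. By the Chernoff bound, it exceeds $M$ with probability at most $e^{-\epsilon^2\mu/3}\leq e^{-(\ln k)^2/3}$.

There are at most $(k+1)k$ groups, so for large $k$ some choice of shifts overloads none of them. The requests can then be given distinct copies. Since $\epsilon\mu\geq1$, the length is at most $(1+2\epsilon)(t+1)k$. Finally, split $\tau$ into $\lceil\tau/k\rceil$ parts of size at most $k$ and use subadditivity.
\end{proof}

\begin{theorem}\label{th:growing}
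Fix $q$, and let $k=k(s)\geq1$ and $s\to\infty$.
\begin{enumerate}
\item If $\log k=o(s)$, then $\FB_q(s,k)=(1+o(1))ks/\log_qK$.
\item If $(\log_qk)/s\to\alpha\in(0,\infty)$ and $1/\alpha$ is not an integer, then $\FB_q(s,k)$ and $\FP_q(s,k)$ both equal $(1+o(1))(\lceil1/\alpha\rceil+1)k$.
\end{enumerate}
\end{theorem}
\begin{proof}
1) The lower bound is~\eqref{eq:count}. By passing to subsequences, we may assume that $k$ is constant or that $k\to\infty$. The first case is Theorem~\ref{th:main}. In the second, $r=(1+o(1))\log_qK$ and $\tau\to\infty$, so Lemma~\ref{lem:array} gives the claim.

2) Let $w=\lceil1/\alpha\rceil$. Since $s/r\to1/\alpha$, we have $\tau=w$ for large $s$, and Lemma~\ref{lem:array} gives the upper bound. In particular, $n=\FP_q(s,k)=O(k)$. Since $\alpha(w-1)<1$,
\[
\frac{(qn)^w}{q^s-1}=k\cdot O\!\left(\frac{k^{w-1}}{q^s}\right)=o(k).
\]
Theorem~\ref{th:equal} now gives the lower bound.
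\end{proof}

\begin{remark}
When $1/\alpha$ is an integer, the same proof only places the length between $(1/\alpha+1-o(1))k$ and $(1/\alpha+2+o(1))k$. In particular, it does not decide the conjecture $\FB_2(s,2^{s-1})=2^s-1$.
\end{remark}

\subsection{Improvement for Equal Requests}
In this subsection $q=2$. Zhang et al.~\cite{ZEY20} proved that $p_2(k)\leq(k-1)/\log k$ when $k$ is a power of two, with equality for $k=2,4$. Combining their parity extension with Theorem~\ref{th:main} gives this bound for every even $k$.

\begin{corollary}\label{cor:even}
For every even $k$, $p_2(k)\leq(k-1)/\log k$.
\end{corollary}
\begin{proof}
Take a functional $(k-1)$-batch code and append the sum of its columns, so that all columns add up to zero. The $k-1$ recovery sets for $\bv v$ together add up to $(k-1)\bv v=\bv v$. Hence, the unused columns form one more recovery set.
\end{proof}

Two different constructions thus give $(k-1)/\log k$, which might suggest that it is the true value. We show that it is not. We first build a small code that serves many requests up to fixed offsets, and then use the covering argument to reach all requests. The use of lines in general position in the small code is borrowed from Davydov's constructions of covering codes~\cite{Davydov90}.

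Let $k=2\kappa$, where $\kappa\geq2$ is a power of two, and let $1\leq t\leq\kappa/2$. Choose $\bv d_0,\ldots,\bv d_{2t}\in\F_\kappa^t$ such that any $t$ of them are linearly independent. Since $2t+1\leq\kappa+1$, columns of a generator matrix of an extended Reed--Solomon code will do. We regard $E=\F_\kappa^t\times\F_2^{2t}$ as a binary vector space. Let $\bv e_a$, $\bv1_A$, and $\bv1$ denote a unit vector, the indicator of a set $A$, and the all-one vector in $\F_2^{2t}$. Define
\begin{align*}
\bv g_{a,x}&=(x\bv d_a,\ \bv e_a+\bv e_1), &&a\in[2t],\ x\in\F_\kappa,\\
\bv z_{b,y}&=(y\bv d_0,\ b\bv1+t\bv e_1), &&b\in\F_2,\ y\in\F_\kappa,
\end{align*}
and
\[
W=\{(\bv u,\bv1_A):\bv u\in\F_\kappa^t,\ A\subseteq[2t],\ |A|=t\}.
\]
Note that $\bv g_{1,0}=\bv0$ and $|W|=\kappa^t\binom{2t}{t}$.

\begin{lemma}\label{lem:block}
For every $\bv w\in W$, the set $[2t]\times\F_\kappa$ can be partitioned into $k$ sets $R_{b,y}$, for $b\in\F_2$ and $y\in\F_\kappa$, such that
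\[
\sum_{(a,x)\in R_{b,y}}\bv g_{a,x}=\bv w+\bv z_{b,y}.
\]
\end{lemma}
\begin{proof}
Let $\bv w=(\bv u,\bv1_A)$, $A_0=A$, and $A_1=[2t]\setminus A$. For each $b$, the vectors $\bv d_a$ with $a\in A_b$ form a basis of $\F_\kappa^t$. Write
\[
\bv u=\sum_{a\in A_b}u_a\bv d_a,\qquad \bv d_0=\sum_{a\in A_b}\lambda_a\bv d_a.
\]
Every $\lambda_a$ is nonzero, since otherwise $\bv d_0$ and $t-1$ other vectors would be dependent. Set
\[
R_{b,y}=\{(a,u_a+\lambda_ay):a\in A_b\}.
\]
As $y$ varies, these sets partition $A_b\times\F_\kappa$. The sum over $R_{b,y}$ is $(\bv u+y\bv d_0,\ \bv1_{A_b}+t\bv e_1)$, and $\bv1_{A_b}=\bv1_A+b\bv1$.
\end{proof}

\begin{construction}\label{con:pir}
Let $N\geq1$, and let $\psi:E^N\to\F_2^s$ be a linear map with $\psi(W^N)=\F_2^s$. The code has the following columns:
\begin{itemize}
\item for each $i\in[N]$ and each $(a,x)\neq(1,0)$, the image under $\psi$ of the vector with $\bv g_{a,x}$ in block $i$ and zero elsewhere;
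\item for each $(b,y)$, the offset column $\psi(\bv z_{b,y},\ldots,\bv z_{b,y})$.
\end{itemize}
\end{construction}

\begin{theorem}\label{th:pir}
Construction~\ref{con:pir} is a functional $k$-PIR code of length $N(tk-1)+k$. Consequently, if $k\geq4$ is a power of two and $1\leq t\leq k/4$, then
\[
p_2(k)\leq\frac{tk-1}{t\log(k/2)+\log\binom{2t}{t}}.
\]
\end{theorem}
\begin{proof}
Given a request $\bv v$, choose $\bv w_1,\ldots,\bv w_N\in W$ with $\psi(\bv w_1,\ldots,\bv w_N)=\bv v$. Apply Lemma~\ref{lem:block} to $\bv w_i$ in each block $i$. The recovery set indexed by $(b,y)$ consists of the sets $R_{b,y}$ of all blocks, with the zero column omitted, and the offset column of $(b,y)$. These $k$ sets are disjoint. In each of them the offsets cancel, and the sum is $\bv v$.

By Corollary~\ref{cor:vector} in Appendix~\ref{app:cover}, there is a subspace $\cC\subseteq E^N$ with $\cC+W^N=E^N$ and codimension $s\geq N\log|W|-O(\log N)$. Any linear map onto $\F_2^s$ with kernel $\cC$ can serve as $\psi$. Letting $N\to\infty$ gives the bound.
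\end{proof}

\begin{corollary}
If $k\geq8$ is a power of two, then $p_2(k)<(k-1)/\log k$. As $k\to\infty$ through powers of two,
\[
\log k+1-o(1)\leq\frac{k}{p_2(k)}\leq\log k+\log e.
\]
\end{corollary}
\begin{proof}
For $t=2$, Theorem~\ref{th:pir} gives the bound $(2k-1)/(2\log k+\log\frac32)$. This is less than $(k-1)/\log k$ exactly when $\log k<(k-1)\log\frac32$, which holds for $k\geq8$. For the left inequality, take $t=k/4$ and use $\binom{2t}{t}\geq4^t/(2t+1)$. The right inequality follows from Remark~\ref{rem:pirlower}.
\end{proof}

The bounds on $p_2(k)$ for $t=k/4$ are listed below. We do not determine $p_2(k)$ exactly for any $k\geq5$.

\begin{center}
\begin{tabular}{|c||c|c|c|}
\hline
$k$ & 8 & 16 & 32\\ \hline
lower bound~\cite{ZEY20} & 1.840 & 2.965 & 4.984\\ \hline
upper bound, Theorem~\ref{th:pir} & 2.278 & 3.475 & 5.586\\ \hline
upper bound~\cite{ZEY20} & 2.333 & 3.750 & 6.200\\ \hline
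\end{tabular}
\end{center}

\appendices
\section{}\label{app:entropy}
This appendix proves Lemma~\ref{lem:entropy}. The point is that, among all linear maps of a given rank, a projection onto coordinates retains the least entropy.

\begin{proof}[Proof of Lemma~\ref{lem:entropy}]
Let $\bv y=(y_1,\ldots,y_k)$ have distribution $P$. Taking $\Phi$ to be the identity gives $\gamma(P)\leq H_q(P)/k$.

Now let $\Phi$ be a $k\times j$ matrix of rank $j$. Since $P$ is invariant under permutations of the coordinates, we may assume that the first $j$ rows of $\Phi$ are independent. The $1+j(q-1)$ elements of $\Lambda$ supported in $[j]$ then have distinct images. The other elements have total probability $\nu=(k-j)(q-1)\theta$. Hence, the distribution of $\bv y\Phi$ is $\sigma+\nu\pi$, where the measure $\sigma$ has mass $\theta_0$ at zero and mass $\theta$ at $j(q-1)$ other points, and $\pi$ is a probability distribution on $\F_q^j$.

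Let $\delta_{\bv x}$ be the unit mass at $\bv x$. Then $\sigma+\nu\pi$ is a convex combination of the distributions $\sigma+\nu\delta_{\bv x}$. By concavity of entropy,
\[
H_q(\bv y\Phi)\geq\min_{\bv x}H_q(\sigma+\nu\delta_{\bv x}).
\]
The function $\eta(u)=-u\log_qu$ is concave, so $\eta(u+\nu)-\eta(u)$ is nonincreasing in $u$. The minimum is therefore attained where $\sigma$ is largest, namely at $\bv x=\bv0$. The masses of $\sigma+\nu\delta_{\bv0}$ are exactly those of the distribution of $(y_1,\ldots,y_j)$. Thus,
\[
H_q(\bv y\Phi)\geq H_q(y_1,\ldots,y_j).
\]

Finally, by symmetry and because conditioning reduces entropy,
\begin{align*}
H_q(y_{i+1}\mid y_1,\ldots,y_i)&\leq H_q(y_{i+1}\mid y_2,\ldots,y_i)\\
&=H_q(y_i\mid y_1,\ldots,y_{i-1}).
\end{align*}
The terms in the chain rule for $H_q(\bv y)$ are thus nonincreasing, and the first $j$ of them add up to at least $\frac jkH_q(P)$.
\end{proof}

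\section{}\label{app:cover}
This appendix proves Theorem~\ref{th:cover}. For $k=1$, one can start from the zero code and square the uncovered fraction until it vanishes, as in~\cite{QYS12}. For $k>1$, a translation by an arbitrary matrix costs $k$ generators, and starting from the zero code would waste too many of them. So we first cover most of the space with a random code, after which $O(\log n)$ squarings suffice.

For a nonempty set $\cT\subseteq\F_q^{n\times k}$ and a linear code $\cC$, let
\[
Q(\cC)=1-q^{-nk}\,|\cC^k+\cT|.
\]
Since $q^{nk}Q(\cC)$ is an integer, $\cC$ is $\cT$-good as soon as $Q(\cC)<q^{-nk}$. The next lemma is the matrix form of the squaring step; see~\cite{QYS12,LSW26}.

\begin{lemma}\label{lem:square}
Every linear code $\cC$ is contained in a linear code $\cC'$ with $\dim\cC'\leq\dim\cC+k$ and $Q(\cC')\leq Q(\cC)^2$.
\end{lemma}
\begin{proof}
Let $\cU$ be the complement of $\cC^k+\cT$. For $Z\in\F_q^{n\times k}$, let $\cC_Z$ be spanned by $\cC$ and the columns of $Z$. Then $\cC_Z^k$ contains both $\cC^k$ and $\cC^k+Z$. So every matrix outside $\cC_Z^k+\cT$ lies in $\cU\cap(\cU+Z)$. Each ordered pair of elements of $\cU$ has exactly one difference, and therefore
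\[
\sum_{Z}|\cU\cap(\cU+Z)|=|\cU|^2.
\]
Choose $Z$ whose term is at most the average $|\cU|^2q^{-nk}$, and let $\cC'=\cC_Z$.
\end{proof}

\begin{corollary}[\cite{QYS12}]\label{cor:vector}
For every nonempty $\cS\subseteq\F_2^n$, there is a linear code $\cC$ with $\cC+\cS=\F_2^n$ and redundancy at least $\log|\cS|-\log n-1$.
\end{corollary}
\begin{proof}
Starting from the zero code, apply Lemma~\ref{lem:square} with $k=1$ a total of $\ell=\lceil n-\log|\cS|+\log n\rceil$ times. The resulting code has dimension at most $\ell$, and
\[
Q(\cC)\leq(1-2^{-n}|\cS|)^{2^\ell}\leq e^{-n}<2^{-n}.\qedhere
\]
\end{proof}

From now on, $\cT$ is a type class as in Theorem~\ref{th:cover}, $\gamma=\gamma(P)$, and $\bv y$ has distribution $P$. Let $\Phi$ be a $k\times j$ matrix. The map $Y\mapsto Y\Phi$ commutes with row permutations. Hence, $\cT\Phi$ is a type class, and $Y\Phi$ is uniform on $\cT\Phi$ when $Y$ is uniform on $\cT$. Its type is the distribution of $\bv y\Phi$, which has support size at most $m$. The standard estimate for the size of a type class~\cite[Theorem~11.1.3]{CT06} reads
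\begin{equation}\label{eq:types}
(n+1)^{-m}q^{nH_q(\bv y\Phi)}\leq|\cT\Phi|\leq q^{nH_q(\bv y\Phi)}.
\end{equation}

\begin{lemma}\label{lem:random}
Let $s_0=\lfloor n\gamma-k-m\log_q(n+1)-2\rfloor$. If $s_0\geq1$, there is a linear code $\cC_0$ of redundancy $s_0$ with $Q(\cC_0)\leq1/4$.
\end{lemma}
\begin{proof}
Choose $G\in\F_q^{s_0\times n}$ and $Y,Y'\in\cT$ uniformly and independently. Let $J$ be the dimension of the null space
\[
\{\bv x\in\F_q^k:(Y-Y')\bv x=\bv0\}.
\]
Given $Y$ and $Y'$, the matrix $Y-Y'$ has rank $k-J$, so $GY=GY'$ with probability $q^{-s_0(k-J)}$.

Let $1\leq j\leq k$. There are at most $q^{jk}$ subspaces of dimension $j$ in $\F_q^k$. Fix one, and let the columns of $\Phi$ be a basis of it. This subspace lies in the null space exactly when $Y\Phi=Y'\Phi$. By~\eqref{eq:types} and the definition of $\gamma$, that event has probability
\[
|\cT\Phi|^{-1}\leq(n+1)^mq^{-nj\gamma}.
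\]
Thus $\Pr[J=j]\leq(n+1)^mq^{j(k-n\gamma)}$, and
\begin{align*}
q^{s_0k}\Pr[GY=GY']&\leq1+\sum_{j=1}^k(n+1)^mq^{j(s_0+k-n\gamma)}\\
&\leq1+\sum_{j=1}^kq^{-2j}\leq\frac43.
\end{align*}

Fix a matrix $G$ for which the probability over $Y$ and $Y'$ is at most $\frac43q^{-s_0k}$. By the Cauchy--Schwarz inequality, that probability is at least $1/|G\cT|$. Hence $|G\cT|\geq\frac34q^{s_0k}$. In particular, $G$ has rank $s_0$, since otherwise $|G\cT|\leq q^{(s_0-1)k}\leq\frac12q^{s_0k}$.

Let $\cC_0$ be the kernel of $G$. A matrix $X$ lies in $\cC_0^k+\cT$ if and only if $GX\in G\cT$. The map $X\mapsto GX$ is onto $\F_q^{s_0\times k}$ with fibers of equal size. Therefore, $Q(\cC_0)=1-q^{-s_0k}|G\cT|\leq1/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cover}]
Suppose that $\cC$ is $\cT$-good with an $s\times n$ parity-check matrix $G$ of rank $s$. Then $G\cT=\F_q^{s\times k}$. For any $k\times j$ matrix $\Phi$ of rank $j$, it follows that $G\cT\Phi=\F_q^{s\times j}$. By~\eqref{eq:types}, $sj\leq nH_q(\bv y\Phi)$. Hence $s\leq n\gamma$.

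For the other direction, let $\ell=\lceil\log(nk\log q)\rceil$. If $s_0\leq0$, then $n\gamma-\Delta<0$ and the code $\F_q^n$ suffices. Otherwise, start from the code $\cC_0$ of Lemma~\ref{lem:random} and apply Lemma~\ref{lem:square} $\ell$ times. The resulting code $\cC$ satisfies
\[
Q(\cC)\leq4^{-2^\ell}\leq q^{-2nk}<q^{-nk},
\]
so it is $\cT$-good. Its redundancy is at least $s_0-k\ell\geq n\gamma-\Delta$.
\end{proof}

\end{document}
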